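# A Short Proof of the Key Rate of the Broadcast Approach Over Slow Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the secrecy key rate obtained by Tang, Liu, Spasojević and Poor for layered broadcast coding over slow-fading channels. In their scheme, Alice superimposes coded layers, Bob announces how many he can decode, and the key is the bin index of the decoded messages. The proof given here bounds the posterior probability that the eavesdropper, Eve, assigns to these messages in one time slot. This probability is a ratio of two likelihood sums, each controlled by Markov's inequality. One application of Jensen's inequality then shows that the bin index is secret. The argument needs no genie, message splitting, list decoding or Fano inequality. It includes the passage to a continuum of layers, and it gives strong secrecy at the same rate.

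## I. Introduction

The wire-tap channel of Wyner [1], extended by Csiszár and Körner [2], showed that noise can protect a message from an eavesdropper. Fading helps further, because Alice and Bob can profit from the slots in which Bob happens to have the better channel [3]. When the goal is a shared key, public discussion is an additional resource, as shown by Maurer [4] and by Ahlswede and Csiszár [5].

Tang, Liu, Spasojević and Poor [6] studied key generation when Alice has no channel state information (CSI). They combined superposition coding [7], in the form of the broadcast approach [8], with public feedback of a layer index. Their main result, [6, Theorem 1], gives the key rate for any distribution of power over the layers. Its difficulty lies in the layers that Bob cannot decode. The rate formula counts them as noise at Eve, although she knows their codebooks. In [6], this is justified by giving Eve selected side information and constructing a decoder with which she recovers every layer of every slot.

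In this paper, we prove the theorem by estimating Eve's posterior directly from Bayes' formula. The scheme and the rate formula are those of [6]. The only outside results used are the inequalities of Markov, Jensen, Chernoff and Hoeffding, and standard facts of integration.

The closest earlier work is [6] with its conference version, and we know of no other proof of the theorem. Related layered schemes, with wire-tap codes in the layers and different rate formulas, appear in [9] and [10]. Koyluoglu and El Gamal [11] hash the messages accumulated over fading erasure blocks.

The individual devices used below are known. Averaging over unsent codewords, and sorting message tuples by the positions in which they differ, are standard in multiple-access coding and resolvability; see [12]–[14]. Applying Markov's inequality to a likelihood ratio is a basic information-spectrum method [15]. The binning step is the privacy amplification of Bennett, Brassard, Crépeau and Maurer [16], in the Jensen form used by Hayashi [17]. Our contribution is the one-slot estimate that reduces the theorem to these devices.

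Sections II and III recall the model and the scheme. Section IV states the key rate and the one-slot estimate, and compares the proofs. Section V recovers the optimality condition of [6], and Section VI concludes. All proofs are in the appendices.

## II. System Model

### A. Channel Model

Transmission occupies $M$ slots of $N$ complex symbols each, and $n=MN$. In slot $m$, Bob ($t=1$) and Eve ($t=2$) observe

$$\mathbf Y_{tm}=\sqrt{h_{tm}}\,\mathbf X_m+\mathbf Z_{tm}.$$

The noise vectors are $\mathcal{CN}(0,\mathbf I_N)$, independent across slots and independent of the inputs and gains. The pairs $(h_{1m},h_{2m})$ are i.i.d. copies of a nonnegative pair $(h_1,h_2)$ with marginal distribution functions $F_1,F_2$. The joint law of this pair is arbitrary.

Each receiver knows its own gains. Alice knows only their law, and in every slot she must satisfy

$$\frac1N\,\mathbb E\|\mathbf X_m\|^2\le P. \tag{1}$$

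Logarithms are natural. Rates are per complex symbol, which is the normalization of the formulas in [6]. For real symbols, every rate is halved.

### B. Secret Key Generation Protocol

Bob publicly returns a symbol $\Psi_m$ for each slot. We write $\mathbf Y_t$, $\mathbf h_t$ and $\boldsymbol\Psi$ for the sequences over all slots. Alice computes a key $K\in\mathcal K$ from what she sent and from $\boldsymbol\Psi$. Bob computes $\hat K$ from $(\mathbf Y_1,\mathbf h_1)$.

**Definition 1.** A key rate $R_s$ is *achievable* if, for every $\epsilon>0$, there is a sequence of protocols with $n\to\infty$ that eventually satisfy

$$\Pr(K\ne\hat K)\le\epsilon,\qquad \frac1nH(K\mid\mathbf Y_2,\mathbf h_2,\boldsymbol\Psi)\ge R_s-\epsilon .$$

In the scheme below, $\boldsymbol\Psi$ is a function of $\mathbf h_1$. For secrecy it therefore suffices to bound

$$D=\log|\mathcal K|-H(K\mid\mathbf Y_2,\mathbf h_1,\mathbf h_2)\ \ge 0 .$$

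The condition $D\to0$, without division by $n$, is called strong secrecy.

## III. A Layered Broadcast Approach to Key Generation

### A. Finite-Level Layered Broadcast Coding

A system of $L$ layers consists of thresholds $0\le s_1\le\dots\le s_L$ and powers $p_1,\dots,p_L\ge0$. Put

$$c_l(h)=\log\left(1+\frac{hp_l}{1+h\sum_{i>l}p_i}\right),\qquad r_l=c_l(s_l). \tag{2}$$

Thus $c_l(h)$ is the rate that layer $l$ supports at gain $h$ when the higher layers are treated as noise. It is nondecreasing in $h$. We write $\ell(h)$ for the number of layers with $s_l\le h$.

A continuum of layers is described by a power density $\rho\ge0$, with

$$I(s)=\int_s^\infty\rho(u)\,du,\qquad I(0)=P.$$

As in [6], it is understood as a limit of finite systems. Appendix A makes the limit explicit.

### B. Secret-Key Generation

*1) Codebook construction.* Fix a margin $\delta>0$. Layer $l$ has

$$J_l=\big\lceil e^{N(r_l-3\delta)}\big\rceil$$

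codewords $\mathbf X^{[l]}(w)\sim\mathcal{CN}(0,p_l\mathbf I_N)$, all drawn independently. The resulting codebook $\mathcal C$ is used in every slot.

A binning map $g$, drawn independently, assigns an element of $\mathcal K$ to each possible string of decoded messages. We require only that

$$\Pr\{g(\mathbf v)=g(\mathbf v')\}\le 1/|\mathcal K|\qquad\text{for }\mathbf v\ne\mathbf v'. \tag{3}$$

This holds for independent uniform labels, and for a random partition into equal bins as in [6]. Both $\mathcal C$ and $g$ are public, and the proof fixes a realization of each.

*2) Communication phase.* In each slot, Alice draws fresh independent uniform messages $W_l\in\{1,\dots,J_l\}$ and sends $\sum_l\mathbf X^{[l]}(W_l)$. Bob feeds back $\Psi=\ell(h_1)$ and estimates

$$V=(W_1,\dots,W_{\ell(h_1)}).$$

He treats these layers in increasing order, each time choosing the nearest scaled codeword and subtracting it.

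*3) Key-generation phase.* The feedback tells Alice which messages form $\mathbf V=(V_1,\dots,V_M)$. She sets $K=g(\mathbf V)$, and Bob applies $g$ to his estimate of $\mathbf V$.

## IV. Secrecy Key Rate

### A. Layered-Broadcast-Coding Based Key Generation

The first assertion below is [6, Theorem 1].

**Theorem 1.** *For every power density $\rho$, the layered scheme achieves the key rate*

$$R_s=\mathbb E\big[\mathbf 1\{h_1>h_2\}\,\Delta(h_1,h_2)\big], \tag{4}$$

*where*

$$\Delta(h_1,h_2)=\int_{h_2}^{h_1}\left[\frac{s\rho(s)}{1+sI(s)}-\frac{h_2\rho(s)}{1+h_2I(s)}\right]ds .$$

*For independent gains, this is $R_s=\int_0^\infty\int_0^{h_1}\Delta(h_1,h_2)\,dF_2(h_2)\,dF_1(h_1)$.*

*More precisely, let $0\le R<R_s$ and $|\mathcal K|=\lceil e^{nR}\rceil$. There are finitely many layers, obtained by quantizing $\rho$, and deterministic choices of $\mathcal C$ and $g$ satisfying (1), such that*

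$$\Pr(K\ne\hat K)\to0\quad\text{and}\quad D/n\to0$$

*as $N,M\to\infty$ with $\log M=o(N)$. If also $\log N=o(M)$, for example if $M=N$, then $D\to0$.*

*Proof.* See Appendix A. ∎

Tang et al. interpret (4) as an average reward per slot. For finitely many layers, the reward is

$$G(h_1,h_2)=\sum_{l:\ h_2<s_l\le h_1}\big[r_l-c_l(h_2)\big]. \tag{5}$$

Our proof shows that this reward controls the exponent of Eve's posterior. Consider one slot, and let $\beta$ be the conditional probability mass function of $V$ given $(\mathbf Y_2,h_1,h_2,\mathcal C)$, evaluated at the true $V$.

**Lemma 1.** *Let $N\delta\ge L\log2$, $\gamma=\delta-\log(1+\delta)>0$ and $\epsilon_N=(2^{L+2}+L+2)e^{-N\gamma}$. Fix any gains $h_1,h_2$. With probability at least $1-\epsilon_N$ over the codebook, messages and noise, Bob decodes $V$ correctly and*

$$\beta\le\exp\big\{-N\,[\,G(h_1,h_2)-(3L+5)\delta\,]\big\}. \tag{6}$$

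*Proof.* See Appendix C. ∎

Posteriors multiply over independent slots. Eve therefore gives the true string $\mathbf V$ probability at most about $e^{-n\mathbb EG}$, and binning turns this into a key of rate $\mathbb EG$.

### B. Comparisons and Discussions

The proof in [6, Appendices B–D] splits the messages at rates that depend on both gains, and a genie reveals some of the parts to Eve. Two conditional entropies must then be bounded. For the second, the slots are divided into two classes and Eve decodes in five stages. These stages use thinned codebooks and an intersection of lists of sequences spanning many slots. Fano's inequality then gives weak secrecy. The continuum limit is omitted there.

Here Eve decodes nothing, and the only entropy evaluated is that of the key. The code is analyzed in a single slot, and the same Gaussian convolution identity serves both Bob and Eve.

One could also approach the theorem through multiple-access resolvability [12]–[14], by first showing that the undecodable layers produce a nearly Gaussian output law. Lemma 1 needs less. It uses an upper bound on a likelihood at the one point actually received, and tolerates a factor $e^{N\delta}$, so a first moment suffices. Since (6) already bounds a probability, we also avoid the conversion from Shannon to Rényi entropy over repeated superblocks that is used in [11].

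## V. Optimal Power Distribution

Although it is not needed for Theorem 1, the optimality condition of [6, Theorem 2] also has a brief derivation.

**Theorem 2.** *Let the gains be independent, let $F_2$ be continuous, and let $h_1$ have a density $f_1$ that is continuous on $(0,\infty)$. Suppose that $\rho$ maximizes (4) and that the maximum is finite. Then every $x>0$ in the support of the measure $\rho(s)\,ds$ satisfies*

$$f_1(x)\int_0^x\frac{F_2(y)\,dy}{[1+yI(x)]^2}=\frac{[1-F_1(x)]F_2(x)}{[1+xI(x)]^2}. \tag{7}$$

*In particular, the lower and upper ends of the support, when positive and finite, satisfy (7) with $I=P$ and $I=0$, respectively.*

*Proof.* See Appendix D. ∎

## VI. Conclusions

The key rate of [6] follows from a first-moment bound on Eve's posterior in one slot, followed by random binning. The argument holds for any joint law of the two gains and any binning family satisfying (3). It gives strong secrecy with no loss of rate and no additional feedback.

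## Appendix A: Proof of Theorem 1

We begin with the statement for finitely many layers.

**Lemma 2.** *Fix layers with $\sum_lp_l<P$, and let $0\le R<\mathbb EG(h_1,h_2)$ and $|\mathcal K|=\lceil e^{nR}\rceil$. For a suitable $\delta$, there are deterministic choices of $\mathcal C$ and $g$ that satisfy (1) and the limits stated in Theorem 1.*

*Proof.* See Appendix B. ∎

Given $0\le R<R_s$, it remains to find layers with $\mathbb EG>R$. For an integer $k\ge1$, take

$$L=k^2,\qquad s_l=l/k\quad(1\le l\le L),\qquad s_{L+1}=\infty,\qquad p_l=I(s_l)-I(s_{l+1}).$$

Then $\sum_lp_l\le P$, and (2) becomes

$$c_l(h)=\log\frac{1+hI(s_l)}{1+hI(s_{l+1})}=\int_{s_l}^{s_{l+1}}\frac{h\rho(s)}{1+hI(s)}\,ds .$$

With $\sigma=\sigma_k(s)=\min\{\lfloor ks\rfloor/k,\,k\}$, the reward (5) is therefore

$$G_k=\int_0^\infty\mathbf 1\{h_2<\sigma\le h_1\}\left[\frac{\sigma}{1+\sigma I(s)}-\frac{h_2}{1+h_2I(s)}\right]\rho(s)\,ds .$$

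The integrand is nonnegative. For $s\notin\{h_1,h_2\}$, it converges as $k\to\infty$ to the same expression with $s$ in place of $\sigma$. Fatou's lemma gives $\liminf_k\mathbb EG_k\ge R_s$.

Choose $k$ with $\mathbb EG_k>R$, and multiply all powers by a factor slightly below one. Then $\sum_lp_l<P$. The reward is continuous in the powers and bounded by $s_LP$, so its mean still exceeds $R$. Lemma 2 now applies.

Taking $R>R_s-\epsilon$ gives Definition 1. If $R_s=0$ there is nothing to prove, and if $R_s=\infty$ every finite rate is achieved. ∎

The same scaling of powers, with thresholds at the fading states, gives the finite-state result [6, Lemma A.1].

## Appendix B: Proof of Lemma 2

Set $\delta=(\mathbb EG-R)/(3L+7)$. Call a slot *bad* if Bob errs or (6) fails.

### A. Fixing the Codebook

Averaged over $\mathcal C$, the transmit power is $\sum_lp_l$. By Lemma 1, the average probability of a bad slot, now with random gains, is at most $\epsilon_N$. Markov's inequality shows that a random codebook

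- violates (1) with probability at most $\sum_lp_l/P<1$;
- has bad-slot probability above $\sqrt{\epsilon_N}$ with probability at most $\sqrt{\epsilon_N}$.

For large $N$, some codebook does neither. Fix it. The slots are now i.i.d.

### B. Combining the Slots

Let $\mathbf O=(\mathbf Y_2,\mathbf h_1,\mathbf h_2)$, and let $Q(\mathbf v\mid\mathbf O)$ be the posterior of $\mathbf V$. By independence, $Q(\mathbf V\mid\mathbf O)=\prod_m\beta_m$.

The rewards of the slots are i.i.d. and lie in $[0,r]$, where $r=\sum_lr_l$. Put

$$\eta=M\sqrt{\epsilon_N}+e^{-2M\delta^2/r^2}.$$

By the union bound and Hoeffding's inequality, with probability at least $1-\eta$ no slot is bad and the average reward is at least $\mathbb EG-\delta$. On this event, Bob recovers $\mathbf V$ and

$$Q(\mathbf V\mid\mathbf O)\le e^{-n[\mathbb EG-(3L+6)\delta]}=e^{-n(R+\delta)}. \tag{8}$$

In particular, $\Pr(K\ne\hat K)\le\eta$ for every $g$.

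### C. Equivocation Calculation

The posterior of the true key is the total posterior of its bin. Hence, for each $g$,

$$D=\mathbb E\log\Big(|\mathcal K|\sum_{\mathbf v}Q(\mathbf v\mid\mathbf O)\,\mathbf 1\{g(\mathbf v)=g(\mathbf V)\}\Big).$$

Average over $g$, and move this average inside the logarithm by Jensen's inequality. By (3), the terms with $\mathbf v\ne\mathbf V$ contribute at most $1/|\mathcal K|$ to the averaged sum. Thus

$$\mathbb E_gD\le\mathbb E\log\big(1+|\mathcal K|\,Q(\mathbf V\mid\mathbf O)\big)\le2e^{-n\delta}+\eta\,(nR+\log3).$$

The last step uses $|\mathcal K|\le2e^{nR}$, together with (8) where it holds and $Q\le1$ elsewhere. Fix a map $g$ for which $D$ is at most its average.

Since $\epsilon_N$ decays exponentially, $\log M=o(N)$ gives $\eta\to0$, and hence $D/n\to0$. If also $\log N=o(M)$, then $n\eta\to0$, and hence $D\to0$. ∎

## Appendix C: Proof of Lemma 1

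Let $\varphi_v(\mathbf y)=(\pi v)^{-N}e^{-\|\mathbf y\|^2/v}$ be the density of $\mathcal{CN}(0,v\mathbf I_N)$. Gaussian variances add under convolution, so

$$\mathbb E\,\varphi_v(\mathbf y-\mathbf X')=\varphi_{v+u}(\mathbf y)\qquad\text{for }\mathbf X'\sim\mathcal{CN}(0,u\mathbf I_N). \tag{9}$$

Consider either receiver, with gain $h$ and noise $\mathbf Z$. For a set $U$ of layers, define

$$\mathbf Y^{[U]}=\mathbf Z+\sqrt h\sum_{l\in U}\mathbf X^{[l]}(W_l),\qquad v_U=1+h\sum_{l\in U}p_l,$$

$$q_U=\varphi_{v_U}\big(\mathbf Y^{[U]}\big),\qquad J_U=\prod_{l\in U}J_l .$$

Write $U_k=\{k+1,\dots,L\}$, $a=\ell(h_1)$ and $b=\ell(h_2)$. Let $\mathcal F$ consist of the messages, the transmitted codewords and the noise. Given $\mathcal F$, every $q_U$ is fixed, while the unsent codewords keep their independent Gaussian laws.

Since the codebook is random, $\mathbf Y^{[U]}\sim\mathcal{CN}(0,v_U\mathbf I_N)$. So $\|\mathbf Y^{[U]}\|^2/v_U$ is a sum of $N$ independent unit exponentials. By the Chernoff bound, it lies within $N\delta$ of $N$ except with probability $2e^{-N\gamma}$. Consequently, except with probability $2^{L+1}e^{-N\gamma}$,

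$$\frac{q_U}{q_{U'}}\le e^{2N\delta}\left(\frac{v_{U'}}{v_U}\right)^N\qquad\text{for all }U,U'. \tag{10}$$

### A. Decoding at Bob

Take $h=h_1$ and $l\le a$. If the earlier layers were decoded correctly, Bob selects the index $w$ that maximizes

$$\varphi_{v_{U_l}}\big(\mathbf Y^{[U_{l-1}]}-\sqrt h\,\mathbf X^{[l]}(w)\big).$$

The true index scores $q_{U_l}$. By (9), any other index has mean score $q_{U_{l-1}}$ given $\mathcal F$. When (10) holds, Markov's inequality bounds the conditional probability that some wrong index scores at least $q_{U_l}$ by

$$(J_l-1)\frac{q_{U_{l-1}}}{q_{U_l}}\le e^{N(r_l-3\delta)}\,e^{2N\delta}\,e^{-Nc_l(h_1)}\le e^{-N\delta}.$$

Here we used $c_l(h_1)\ge r_l$. Summing over $l\le a$ gives at most $Le^{-N\delta}$.

### B. The Posterior at Eve

If $a\le b$, then $G=0$ and (6) is trivial. Assume $a>b$ and take $h=h_2$. Let $T_k$ be the total likelihood of the message tuples that are correct in their first $k$ layers:

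$$T_k=\sum_{\mathbf w:\ w_l=W_l\text{ for }l\le k}\varphi_1\Big(\mathbf Y_2-\sqrt h\sum_{l=1}^L\mathbf X^{[l]}(w_l)\Big).$$

Bayes' formula gives $\beta=T_a/T_0\le T_a/T_b$.

*1) The numerator.* A tuple in $T_a$ differs from the true tuple on some set $U\subseteq U_a$. For each $U$ there are at most $J_U$ such tuples. The term of such a tuple is

$$\varphi_1\Big(\mathbf Y^{[U]}-\sqrt h\sum_{l\in U}\mathbf X^{[l]}(w_l)\Big),$$

and by (9) its mean given $\mathcal F$ is $q_U$. By Markov's inequality, except with probability $e^{-N\delta}$,

$$T_a\le e^{N\delta}\sum_{U\subseteq U_a}J_Uq_U. \tag{11}$$

*2) The denominator.* Let $f$ be the density of $\mathbf Y^{[U_b]}$ given $\mathcal C$. It is a uniform mixture of $J_{U_b}$ shifts of $\varphi_1$, and $T_b=J_{U_b}f(\mathbf Y^{[U_b]})$. Hence

$$\mathbb E\left[\frac{J_{U_b}q_{U_b}}{T_b}\,\Big|\,\mathcal C\right]=\int\frac{\varphi_{v_{U_b}}(\mathbf y)}{f(\mathbf y)}\,f(\mathbf y)\,d\mathbf y=1 .$$

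By Markov's inequality, except with probability $e^{-N\delta}$,

$$T_b\ge e^{-N\delta}J_{U_b}q_{U_b}. \tag{12}$$

*3) The ratio.* Combining (10), (11) and (12), we obtain

$$\beta\le e^{4N\delta}\sum_{U\subseteq U_a}\frac{(v_{U_b}/v_U)^N}{J_{U_b\setminus U}}. \tag{13}$$

Pass from $U_b$ to $U$ by deleting the layers of $U_b\setminus U$ in increasing order. When layer $l$ is deleted, all higher layers are still present. By (2), the variance is then divided by at most $e^{c_l(h_2)}$. Each summand of (13) is therefore at most

$$\exp\Big\{-N\sum_{l\in U_b\setminus U}\big[r_l-c_l(h_2)-3\delta\big]\Big\}\le e^{-N[G(h_1,h_2)-3L\delta]}.$$

The inequality holds because $r_l\ge c_l(h_2)$ for every $l>b$, and because $U_b\setminus U$ contains the layers $b+1,\dots,a$ that make up $G$. There are at most $2^L\le e^{N\delta}$ summands, so (6) follows.

The exceptional probabilities at the two receivers add up to at most $2^{L+2}e^{-N\gamma}+(L+2)e^{-N\delta}\le\epsilon_N$. ∎

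## Appendix D: Proof of Theorem 2

Insert the identity

$$\frac{s}{1+su}-\frac{h_2}{1+h_2u}=\int_{h_2}^s\frac{dy}{(1+yu)^2}$$

into (4), with $u=I(s)$. By Tonelli's theorem and independence,

$$R_s=\int_0^\infty A(s,I(s))\,\rho(s)\,ds,\qquad A(x,u)=[1-F_1(x)]\int_0^x\frac{F_2(y)\,dy}{(1+yu)^2}.$$

This recovers the expression in [6, Lemma 2].

Let $\xi$ be smooth with compact support in $(0,\infty)$. For small $|t|$, the map $\tau(s)=s+t\xi(s)$ is an increasing diffeomorphism of $(0,\infty)$. Moving the power of layer $s$ to layer $\tau(s)$ gives another power density, with interference function $I\circ\tau^{-1}$ and key rate

$$\int_0^\infty A\big(s+t\xi(s),I(s)\big)\rho(s)\,ds .$$

Since $\partial_xA$ is continuous and $\xi$ has compact support, we may differentiate under the integral at $t=0$. Optimality gives

$$\int_0^\infty\partial_xA(s,I(s))\,\xi(s)\rho(s)\,ds=0$$

for every such $\xi$. Hence the continuous function $\partial_xA(s,I(s))$ vanishes at every positive point of the support of $\rho(s)\,ds$. This is (7). ∎

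## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, no. 8, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[3] P. K. Gopala, L. Lai and H. El Gamal, "On the secrecy capacity of fading channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 10, 2008.

[4] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, no. 3, 1993.

[5] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography, Part I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, no. 4, 1993.

[6] X. Tang, R. Liu, P. Spasojević and H. V. Poor, "A broadcast approach to secret key generation over slow fading channels," arXiv:1103.3113, 2011. Conference version: "Secret-key sharing based on layered broadcast coding over fading channels," *Proc. IEEE ISIT*, 2009.

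[7] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, no. 1, 1972.

[8] S. Shamai and A. Steiner, "A broadcast approach for a single-user slowly fading MIMO channel," *IEEE Trans. Inf. Theory*, vol. 49, no. 10, 2003.

[9] Y. Liang, L. Lai, H. V. Poor and S. Shamai, "A broadcast approach for fading wiretap channels," *IEEE Trans. Inf. Theory*, vol. 60, no. 2, 2014.

[10] M. Jafari Siavoshani, S. Mishra, C. Fragouli and S. N. Diggavi, "Group secret key agreement over state-dependent wireless broadcast channels," arXiv:1604.02380, 2016.

[11] O. O. Koyluoglu and H. El Gamal, "Polar coding for secure transmission and key agreement," arXiv:1003.1422, 2010.

[12] Y. Steinberg, "Resolvability theory for the multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 44, no. 2, 1998.

[13] M. H. Yassaee and M. R. Aref, "Multiple access wiretap channels with strong secrecy," *Proc. IEEE Information Theory Workshop*, 2010.

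[14] M. Frey, I. Bjelaković and S. Stańczak, "The MAC resolvability region, semantic security and its operational implications," arXiv:1710.02342, 2017.

[15] T. S. Han, *Information-Spectrum Methods in Information Theory*. Springer, 2003.

[16] C. H. Bennett, G. Brassard, C. Crépeau and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, vol. 41, no. 6, 1995.

[17] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," *IEEE Trans. Inf. Theory*, vol. 57, no. 6, 2011; arXiv:0904.0308.
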